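\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Cooperation in Offensive Prisoner's Dilemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of Heller and Mohlin (2018), strangers play a Prisoner's Dilemma after sampling $k$ of each other's past actions, and a few agents are commitment types. Their Theorem 1 states that only defection survives when the game is offensive, that is, when cheating a cooperator pays more than cheating a defector. We show that this conclusion holds for $k=1$ and fails, in every offensive game, for every $k\ge2$. We replace it with a folk theorem: as $k$ varies, the regular perfect equilibrium payoffs are exactly those from mutual defection up to, but excluding, mutual cooperation. Moreover, no condition on the commitment types can restore uniqueness. In every offensive game, almost full cooperation is a perfect equilibrium outcome for \emph{every} distribution of commitment types, once $k$ is large enough.

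\medskip\noindent
\textbf{JEL Classification:} C72, C73, D83. \textbf{Keywords:} Community enforcement; commitment types; folk theorem; random matching.
\end{abstract}

\section{Introduction}

Alice is about to deal with a stranger, Bob, and she hears that he has often cheated. Community enforcement requires her to punish him. Suppose, however, that cheating is most profitable against an honest partner. Alice's own record suffers equally whomever she cheats, so she would rather save her defections for people who will cooperate with her. It seems that Bob will be treated better than someone with a good record, and that cooperation must unravel.

Heller and Mohlin (2018, henceforth HM) develop this argument in a model with a few committed agents, whose presence makes records informative. They obtain a dichotomy. In \emph{defensive} games, where the gain from defecting is larger against a defector, two observations are enough for full cooperation (their Theorem 2). In \emph{offensive} games, where the gain is larger against a cooperator, their Theorem 1 states that always defecting is the only regular perfect equilibrium, however many actions are observed.

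We show that the second statement is incorrect, and we determine what holds in its place. Offensiveness rules out \emph{exact} efficiency, but with enough observations it rules out no lower payoff down to that of mutual defection. The argument above overlooks the difference between how often Bob defects and how likely he is to defect \emph{against Alice}. Only the latter determines whether she wants to punish him.

\paragraph{Overview of the Model}
We keep HM's stationary model and solution concept unchanged. Members of a continuum are paired at random. Each sees how many of $k$ randomly drawn past actions of her partner were defections, and her action depends only on this number. A share $\epsilon$ of the agents follow fixed strategies, and the others maximize their long-run payoffs. A perfect equilibrium is a limit of equilibria as $\epsilon\to0$. Mutual cooperation pays $1$ and mutual defection pays $0$.

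\paragraph{Summary of Results}
Fix any offensive game. Theorem \ref{thm:folk} shows that for each $k\ge2$ a whole interval of payoffs arises in regular perfect equilibria. The interval starts at $0$ and reaches $1-O(\log k/k)$.

Theorem \ref{thm:limits} gives the converse. With one observation there is no cooperation, and with $k$ observations the efficiency loss is at least of order $k^{-3}$. Among equilibria in which all agents defect equally often, the loss in Theorem \ref{thm:folk} is asymptotically the smallest possible, including the constant. Together the two theorems show that the set of payoffs attainable with some $k$ is exactly $[0,1)$.

The equilibria of Theorem \ref{thm:folk} use particular commitment types, so one might hope to recover uniqueness by strengthening the regularity condition. Our main result, Theorem \ref{thm:robust}, shows that this is impossible. For large $k$, almost full cooperation can be sustained whatever the committed agents do. The population divides into classes with different defection rates. Agents within a class specialize in whom they cheat, and this makes their rates differ very slightly. As a result, for most observers an unusually bad record is evidence that the partner cheats \emph{other} people. These observers strictly prefer to punish it, precisely because the game is offensive.

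\paragraph{Structure}
Sections \ref{sec:model} and \ref{sec:concept} recall the model and the solution concept. Section \ref{sec:results} states and explains the results. Section \ref{sec:lit} discusses related work, and Section \ref{sec:concl} concludes. Complete proofs are in the Appendix.

\section{Stationary Model}\label{sec:model}

\subsection{Environment and Steady State}

The underlying game has the following payoffs for the row player, where $g,l>0$ and $g<l+1$:
\[
\begin{array}{c|cc}
 & c & d\\ \hline
c & 1 & -l\\
d & 1+g & 0
\end{array}
\]
Throughout, the game is \emph{offensive}: $g>l$. We write
\[
\Delta=g-l>0,\qquad \gamma=\frac{g}{1+l}\in(0,1).
\]

Fix $k\ge1$. An agent's \emph{rate} is her average probability of defecting. A partner with rate $x$ generates the signal $m\in\{0,\dots,k\}$ with probability $B_m(x)=\binom km x^m(1-x)^{k-m}$. A \emph{strategy} is a vector $s\in[0,1]^{k+1}$, where $s_m$ is the probability of defecting after signal $m$. Against a partner with rate $x$, it defects with probability
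\[
P_s(x)=\sum_m s_mB_m(x).
\]

A \emph{population} is a probability measure $\mu$ on pairs $(a,s)$ of a rate and a strategy. It induces the signal distribution $f_m=\int B_m(a)\,d\mu$, under which strategy $s$ has rate $x(s)=\sum_m f_ms_m$. A \emph{steady state} is a finitely supported population in which $a=x(s)$ for every agent. This is HM's definition, with each binomial signal distribution represented by its parameter. We write $\bar a$ for the mean rate, and call the state \emph{homogeneous} if all rates are equal.

\subsection{Perturbed Environment}

A \emph{distribution of commitments} $(S^C,\lambda)$ consists of a finite set of strategies, at least one of them totally mixed, and a full-support distribution on this set. In the perturbed environment, a share $\epsilon$ of the agents have strategies distributed according to $\lambda$. The others are \emph{normal}. The commitments are \emph{regular} if for every $\alpha\in[0,1]$ some $s\in S^C$ has $P_s(\alpha)\ne\alpha$.

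\section{Solution Concept}\label{sec:concept}

\subsection{Long-Run Payoff}

Given a population, let
\[
H(x)=\int P_s(x)\,d\mu,\qquad f_m\,q_m(x)=\int B_m(a)P_s(x)\,d\mu .
\]
Thus $H(x)$ is the probability that a random partner defects against an agent with rate $x$, and $q_m(x)$ is the same probability given that she observes $m$. The long-run payoff of strategy $s$ is $\pi(s)=\Psi(x(s),s)$, where
\begin{equation}\label{eq:payoff}
\Psi(x,s)=1+gx-(1+l)H(x)-\Delta\sum_m f_ms_mq_m(x).
\end{equation}
The last sum is the probability of mutual defection. In a steady state $H(a)$ has mean $\bar a$, so the mean payoff $V$ of the population satisfies
\begin{equation}\label{eq:V}
1-\bar a\le V\le 1-(1+l-g)\bar a .
\end{equation}
In a homogeneous state with rate $\alpha$, every agent earns
\[
V(\alpha)=1-(1+l-g)\alpha-\Delta\alpha^2 .
\]

\subsection{Nash and Perfect Equilibrium}

A steady state is a \emph{Nash equilibrium} if the strategy of each normal agent maximizes $\pi$. A steady state of the unperturbed environment is a \emph{perfect equilibrium with respect to} $(S^C,\lambda)$ if it is the limit of Nash equilibria of the corresponding perturbed environments along a positive sequence $\epsilon\to0$. Here strategies, their shares, and their rates all converge. The equilibrium is \emph{regular} if the commitments can be chosen regular. By continuity, a perfect equilibrium is a Nash equilibrium of the unperturbed environment.

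\section{Cooperation in Offensive Games}\label{sec:results}

\subsection{A Folk Theorem}

For $k\ge2$, let $\alpha_k\in(0,1)$ be the solution of
\[
(1-\alpha)^k+k\alpha(1-\alpha)^{k-1}=(1-\gamma)\alpha .
\]
It is unique because the left side decreases from $1$ to $0$. Dividing by $\alpha$ and taking logarithms gives $\alpha_k=(\log k+O(1))/k$.

\begin{thm}\label{thm:folk}
Let the game be offensive and let $k\ge2$. For every $\alpha\in(\alpha_k,1]$ there is a homogeneous regular perfect equilibrium with rate $\alpha$. Hence every payoff in $[0,V(\alpha_k))$ is a regular perfect equilibrium payoff.
\end{thm}

\begin{proof}[Sketch of Proof]
Let some committed agents always cooperate, and let the others defect with probability $\alpha$ after every signal. These commitments are regular. If normal agents also have rate $\alpha$, then all signals $m\ge1$ carry the same information, while $m=0$ makes cooperation by the partner slightly more likely. Normal agents therefore defect after $m=0$, and they do not care how their other defections are allocated. We allocate them so that the rate $\alpha$ is optimal. This is possible when low signals are rare enough.
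\end{proof}

\begin{example}\label{ex}
Let $g=1$, $l=\frac12$ and $k=2$. The construction with $\alpha=\frac34$ yields the limit strategy $s=(1,\frac12,\frac89)$, with $P_s(x)=1-x+\frac89x^2$. In the limit, a deviator with rate $x$ earns $-\frac12+2x-\frac56x^2-\frac49x^3$. This is maximized at $x=\frac34$, where it equals $\frac{11}{32}>0$.
\end{example}

\subsection{The Limits of Cooperation}

\begin{thm}\label{thm:limits}
Let the game be offensive, and consider a regular perfect equilibrium with mean rate $\bar a<1$. Then:
\begin{enumerate}
\item $k\ge2$.
\item $\bar a\ge \dfrac{l}{96(1+g)k^3}$.
\item If the equilibrium is homogeneous, then $(1-\bar a)^k<\bar a$. In particular, $\bar a\ge(1-o(1))\log k/k$ as $k\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}[Sketch of Proof]
An agent could keep her rate and ignore her signal. So in equilibrium her defections cannot be positively correlated with her partner's. The population average of this covariance has two parts. The first arises because higher rates are punished, and it pushes the covariance up. The second reflects who defects against whom. It is a square when $k=1$, and almost a square when rates are close together. A separate comparison handles the case in which all dispersion vanishes with $\epsilon$.
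\end{proof}

Always defecting guarantees at least $0$. Theorems \ref{thm:folk} and \ref{thm:limits} and inequality \eqref{eq:V} therefore give the following replacement for HM's Theorem 1.

\begin{cor}
In every offensive game, defection is the only regular perfect equilibrium outcome if and only if $k=1$. The union over $k$ of the sets of regular perfect equilibrium payoffs is $[0,1)$, and each of these payoffs is attained for all sufficiently large $k$.
\end{cor}

\subsection{Cooperation with Arbitrary Commitment Types}

\begin{thm}\label{thm:robust}
Let the game be offensive and let $\delta\in(0,1)$. There is $k_0$ such that, for every $k\ge k_0$ and \emph{every} distribution of commitments $(S^C,\lambda)$, there is a perfect equilibrium with respect to $(S^C,\lambda)$ in which every agent has a rate below $\delta$ and a payoff above $1-\delta$.
\end{thm}

\begin{proof}[Sketch of Proof]
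Divide the population into many small classes placed on a directed cycle with one chord. Each class exploits the classes to which it points. We choose the class sizes so that payoffs are equal and rates are small and distinct. For large $k$, the signal then identifies the partner's class with high probability.

If classes $i$ and $j$ are not linked, members of $i$ defect against members of $j$ only after an atypical signal. Most classes do so after unusually high signals, and a minority after unusually low ones. This holds each class at its rate.

It remains to explain why anyone punishes these particular signals. A member of $j$ who cheats the classes that punish high signals wants them to cooperate with her, so she lowers her rate slightly. A member who cheats the other classes raises it slightly. It does not pay to cheat both kinds. For a class that punishes high signals, a high signal about a member of $j$ therefore indicates a partner who will cooperate with it. In an offensive game this is the best partner to defect against.
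\end{proof}

\paragraph{Discussion of the Results}
\begin{enumerate}
\item \emph{Where the earlier proof fails.} The third step in HM's Appendix E.2 asserts that the signal $k$ predicts defection strictly more strongly than every other signal. This fails in Theorem \ref{thm:folk}. Their second step assumes that normal partners defect weakly less against a strategy with a higher rate, and deduces that all normal agents have the same rate. This fails in Theorem \ref{thm:robust}, for all commitments.

\item \emph{Comparison with defensive games.} HM's Theorem 2, in the form proved in their Appendix E.3, gives full cooperation for every distribution of commitments when $g<l$ and $k\ge2$. Theorem \ref{thm:robust} extends this to $g>l$, at the price of an arbitrarily small loss and a large sample. Theorem \ref{thm:limits} shows that neither price can be avoided.
\end{enumerate}

\section{Related Literature}\label{sec:lit}

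\paragraph{Community Enforcement and Indifference}
The study of cooperation under random matching goes back to Kandori (1992) and Ellison (1994). Takahashi (2010) sustains cooperation in a continuum in which agents observe their partners' past actions. He has no commitment types, and he uses the belief-free method of Piccione (2002) and Ely and V\"alim\"aki (2002). HM's Appendix G gives a stationary example of this kind in an offensive game, with $k=1$ and non-regular commitments. Our Theorem \ref{thm:folk} builds on that example, and shows that enough indifference survives under regular commitments when $k\ge2$. Theorem \ref{thm:robust} uses a different mechanism, in which signals strictly affect the incentive to punish.

\paragraph{Records of Own Actions}
Clark, Fudenberg and Wolitzky (2020, 2021) study overlapping generations whose records depend only on their own actions. Their analysis concentrates on strict equilibria, and cooperation there requires a defensive (supermodular) game. Our equilibria are not strict, so there is no conflict. Pei (2024) obtains some cooperation in submodular games in a different model, where players can erase entries from their records. We know of no earlier correction of HM's Theorem 1.

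\section{Conclusion}\label{sec:concl}

In HM's model, the distinction between offensive and defensive games governs whether full cooperation can be reached exactly. It does not govern whether full cooperation can be approached, even if robustness to all commitment types is required.

Some questions remain open. The smallest efficiency loss over all regular perfect equilibria lies between orders $k^{-3}$ and $\log k/k$, and we have determined it only for homogeneous equilibria. Theorem \ref{thm:robust} gives no explicit $k_0$, and we do not know whether every payoff in $(0,1)$ can be approached under arbitrary commitments. Finally, we make no claim that our equilibria are evolutionarily stable.

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Clark, D., D. Fudenberg, and A. Wolitzky (2020): ``Indirect Reciprocity with Simple Records,'' \emph{Proceedings of the National Academy of Sciences}, 117, 11344--11349.
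\item Clark, D., D. Fudenberg, and A. Wolitzky (2021): ``Record-Keeping and Cooperation in Large Societies,'' \emph{Review of Economic Studies}, 88, 2179--2209.
\item Ellison, G. (1994): ``Cooperation in the Prisoner's Dilemma with Anonymous Random Matching,'' \emph{Review of Economic Studies}, 61, 567--588.
\item Ely, J. C., and J. V\"alim\"aki (2002): ``A Robust Folk Theorem for the Prisoner's Dilemma,'' \emph{Journal of Economic Theory}, 102, 84--105.
\item Glicksberg, I. L. (1952): ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points,'' \emph{Proceedings of the American Mathematical Society}, 3, 170--174.
\item Heller, Y., and E. Mohlin (2018): ``Observations on Cooperation,'' \emph{Review of Economic Studies}, 85, 2253--2282. Our numbering follows arXiv:2006.15310.
\item Kandori, M. (1992): ``Social Norms and Community Enforcement,'' \emph{Review of Economic Studies}, 59, 63--80.
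\item Pei, H. (2024): ``Community Enforcement with Endogenous Records,'' arXiv:2401.00839.
\item Piccione, M. (2002): ``The Repeated Prisoner's Dilemma with Imperfect Private Monitoring,'' \emph{Journal of Economic Theory}, 102, 70--83.
\item Takahashi, S. (2010): ``Community Enforcement When Players Observe Partners' Past Play,'' \emph{Journal of Economic Theory}, 145, 42--62.
\end{list}

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:folk} (Folk Theorem)}

The case $\alpha=1$ is HM's Proposition 1, which states that defection is a regular perfect equilibrium action. Let $\alpha_k<\alpha<1$, and put
\[
\kappa=\frac{g-\Delta\alpha}{1+l+\Delta\alpha}\in(0,\gamma),\qquad b=B_0(\alpha)+B_1(\alpha).
\]
Then $b<(1-\kappa)\alpha$. We use only this inequality, which also holds in Example \ref{ex}.

Let a mass $\eta=\epsilon/2$ of agents always cooperate, and let a mass $\eta$ defect with probability $\alpha$ after every signal. These commitments are regular, and the second strategy is totally mixed. Let all normal agents play $s_0=1$ and $s_m=A_0+A_1m/k$ for $m\ge1$. The polynomial of this strategy is
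\[
P(x)=A_0+A_1x+(1-A_0)(1-x)^k .
\]
Define
\[
Q=\frac{(1-\epsilon)P+\eta\alpha}{1-\eta},\qquad D(x)=(1+l)(1-\eta)+\Delta(x-\eta),\qquad U(x)=1+gx-D(x)Q(x).
\]
Choose $A_0,A_1$ so that
\begin{equation}\label{eq:two}
(1-\eta)P(\alpha)+\eta=\alpha,\qquad U'(\alpha)=0 .
\end{equation}

\emph{Feasibility.} Conditions \eqref{eq:two} prescribe $P(\alpha)$ and $P'(\alpha)$ as continuous functions of $\epsilon$, equal to $\alpha$ and $\kappa$ at $\epsilon=0$. The affine map $(A_0,A_1)\mapsto(P(\alpha),P'(\alpha))$ has determinant $1-b>0$. So the solution is unique and continuous in $\epsilon$. At $\epsilon=0$,
\[
A_0=\frac{(1-\kappa)\alpha-b}{1-b}\in(0,1),\qquad A_1=\kappa+(1-A_0)k(1-\alpha)^{k-1}>0,
\]
and
\[
1-A_0-A_1=(1-\alpha)\left[1-\kappa-(1-A_0)(k-1)(1-\alpha)^{k-1}\right]>0,
\]
because $k(1-\alpha)^{k-1}\le b/\alpha<1-\kappa$. Thus, for small $\epsilon$, $s$ is a strategy, $Q$ is convex, $Q'(\alpha)>0$, and $D>0$ on $[0,1]$. By \eqref{eq:two}, we obtain a steady state by giving rate $0$ to the unconditional cooperators and rate $\alpha$ to everyone else.

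\emph{Optimality.} In this state $H=(1-\eta)Q$. A strategy $s'$ has rate $x=(1-\eta)P_{s'}(\alpha)+\eta s_0'$, and its probability of mutual defection is $(x-\eta s'_0)Q(x)$. Hence $\pi(s')\le U(x)$, with equality if $s_0'=1$. In particular, normal agents earn $U(\alpha)$.

The fractional linear function $h(x)=(1+gx-U(\alpha))/D(x)$ is tangent to $Q$ at $\alpha$. It is therefore increasing, and it is concave because $h''=-2\Delta h'/D$. Since $Q$ is convex, $Q\ge h$, which says that $U\le U(\alpha)$ on $[0,1]$. The state is a Nash equilibrium for all small $\epsilon$, and its limit is the required perfect equilibrium. \qed

\subsection{Proof of Theorem \ref{thm:limits} (Limits of Cooperation)}

In a steady state, draw agents $i,j$ independently from the whole population. Denote their rates, strategies and polynomials by $a_i,s^i,P_i$, and likewise for $j$. Put
\[
r_i=a_i-\bar a,\qquad v_1=\E|r_i|,\qquad v_2=\E r_i^2,\qquad C_i(s)=\Cov_j\big(P_s(a_j),P_j(a_i)\big).
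\]
The functional $C_i$ is linear, and it vanishes on constant strategies. A strategy $s$ with rate $a_i$ earns
\begin{equation}\label{eq:covpay}
1+ga_i-(1+l+\Delta a_i)H(a_i)-\Delta C_i(s).
\end{equation}
In equilibrium, a normal agent therefore minimizes $C_i$ among strategies with her rate. In particular, $C_i(s^i)\le0$.

\begin{lem}\label{lem:cov}
In every steady state:
\begin{enumerate}
\item[(a)] For each fixed $s$, we have $\E\,C_i(s)=\Cov(P_s(a),a)$ and
\[
|C_i(s)|\le\min\left\{kv_1,\ kv_2+2k^2v_1(|r_i|+v_1)\right\}.
\]
\item[(b)] $\E\,C_i(s^i)\ge\Cov(H(a),a)-48k^3v_1v_2$. The last term can be omitted if $k=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Every strategy satisfies $|P_s'|\le k$ and $|P_s''|\le2k^2$. The identity in (a) follows from $\E_iP_j(a_i)=a_j$. The first bound follows from $|P_s(a_j)-P_s(\bar a)|\le k|r_j|$. For the second, use also $|P_j(a_i)-a_j|\le k(|r_i|+v_1)$.

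For (b), let $Y_{ij}=P_i(a_j)-a_i-H(a_j)+\bar a$, which has mean zero in each index. Then $C_i(s^i)=\E_j[(H(a_j)-\bar a+Y_{ij})(r_j+Y_{ji})]$, so
\[
\E\,C_i(s^i)=\Cov(H(a),a)+\E[Y_{ij}Y_{ji}].
\]
The error in approximating $P_i(a_j)$ by $P_i(\bar a)+P_i'(\bar a)r_j$ is at most $n_j=\min\{k^2r_j^2,2k|r_j|\}$. Centering in both indices gives $Y_{ij}=\beta_ir_j+N_{ij}$, where $\beta_i=P_i'(\bar a)-H'(\bar a)$, $|\beta_i|\le2k$, and $|N_{ij}|\le2n_j+2\E n$. Consequently,
\[
\E[Y_{ij}Y_{ji}]\ge(\E\beta_ir_i)^2-16kv_1\E n-16(\E n)^2\ge-48k^3v_1v_2 .
\]
If $k=1$, the polynomials are affine and $N_{ij}=0$.
\end{proof}

Now fix a regular perfect equilibrium with $\bar a<1$ and payoff $V\ge0$.

\paragraph{Case 1: The equilibrium is not homogeneous.}
We work in the unperturbed state, where $v_2>0$ and $C_i:=C_i(s^i)\le0$ for all agents.

If $k=1$, Lemma \ref{lem:cov}(b) shows that the affine function $H$ is nonincreasing. Always defecting then earns $(1+g)(1-H(1))\ge(1+g)(1-H(x))$. Since defection is strictly dominant, this exceeds the payoff of every strategy with rate $x<1$, a contradiction. So $k\ge2$.

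For part 2 we may assume $\Delta\bar a\le1+l$, as otherwise the bound is immediate. By \eqref{eq:covpay},
\[
H(a_i)=h(a_i)+\frac{\Delta|C_i|}{1+l+\Delta a_i},\qquad\text{where } h(x)=\frac{1-V+gx}{1+l+\Delta x}.
\]
Since $V\ge0$, we have $h'\ge l/(1+g)$ on $[0,1]$. Since $r_i\ge-\bar a$, it follows that
\[
\Cov(H(a),a)\ge\frac{l}{1+g}\,v_2-\E|C_i| .
\]
Lemma \ref{lem:cov}(b) and $\E\,C_i=-\E|C_i|$ give $l/(1+g)\le48k^3v_1$. Finally, $v_1\le2\bar a$.

\paragraph{Case 2: The equilibrium is homogeneous, with rate $\alpha<1$.}
Let $H^*$ and $\bar s$ be its average polynomial and average strategy, so $H^*(\alpha)=\alpha$. In this case the other symbols refer to the approximating equilibria, and limits are taken as $\epsilon\to0$. We have $\bar a\to\alpha$, $v_1\to0$ and $H\to H^*$.

By regularity, the rate of some commitment strategy converges to a value other than $\alpha$. Hence $\epsilon=O(v_2)$. By Lemma \ref{lem:cov}(a), committed agents contribute $O(\epsilon v_1)=o(v_2)$ to any average of the functionals $C_i$.

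We use the following observation. Suppose polynomials $G$ of degree at most $k$ converge to $G^*$, with $G^*(\alpha)=0$ and $\Cov(G(a),a)\le o(v_2)$. Then
\begin{equation}\label{eq:dd}
\text{the polynomial } G^*(x)/(x-\alpha)\text{ is nonpositive somewhere on }[0,1].
\end{equation}
Indeed, $\Cov(G(a),a)/v_2$ is a weighted average of values of $(G(x)-G(\bar a))/(x-\bar a)$, and these polynomials converge uniformly.

Suppose first that $\alpha=0$. Normal agents have $C_i(s^i)\le0$, so Lemma \ref{lem:cov}(b) gives $\Cov(H(a),a)\le o(v_2)$. But $V=1$, and constant strategies are unprofitable, so $H^*(x)\ge gx/(1+g)$. This contradicts \eqref{eq:dd}.

Thus $0<\alpha<1$. Let $s^\downarrow$ be the strategy of the form $(1,\dots,1,\cdot,0,\dots,0)$ that has rate $\bar a$. It converges to the strategy $s^{\downarrow*}$ of the same form with $P_{s^{\downarrow*}}(\alpha)=\alpha$. Agent $i$ can attain rate $a_i$ by mixing $s^\downarrow$ with a constant pure strategy, which receives a weight $\theta_i=O(|r_i|)$. For normal $i$, therefore, $C_i(s^i)\le(1-\theta_i)C_i(s^\downarrow)$. By Lemma \ref{lem:cov}(a),
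\[
\E\big[\theta_i|C_i(s^\downarrow)|\big]=O(v_1v_2+v_1^3)=o(v_2).
\]
Averaging over $i$ and using both parts of the lemma yields $\Cov(H(a)-P_{s^\downarrow}(a),a)\le o(v_2)$. So \eqref{eq:dd} holds for $G^*=H^*-P_{s^{\downarrow*}}$.

Always defecting is unprofitable, and $V(\alpha)<(1+g)(1-\alpha)$. Hence $\bar s_k=H^*(1)>\alpha\ge P_{s^{\downarrow*}}(1)$, and $G^*(1)>0$. The coefficients $\bar s_m-s_m^{\downarrow*}$ change sign at most once. By Descartes' rule of signs in the variable $x/(1-x)$, the root $\alpha$ is simple and is the only root of $G^*$ in $(0,1)$. So $G^*(x)/(x-\alpha)>0$ on $(0,1]$, and \eqref{eq:dd} forces $G^*(0)=0$. That is,
\[
\bar s_0=s_0^{\downarrow*}=\min\{1,\ \alpha/(1-\alpha)^k\}.
\]
Since $\bar s_k>0$ and $H^*(\alpha)=\alpha$, we have $\bar s_0(1-\alpha)^k<\alpha$. It follows that $\bar s_0=1$ and $(1-\alpha)^k<\alpha$, which is part 3. This implies $\alpha>1/(k+1)$, and hence part 2. Finally, $H^*(0)$ and $H^*(1)$ both exceed $H^*(\alpha)$, so $H^*$ is not affine and $k\ge2$. \qed

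\subsection{Proof of Theorem \ref{thm:robust} (Arbitrary Commitment Types)}

We first choose the classes. We then find a fixed point of an auxiliary problem in which strategies are restricted and some defections are subsidized. Finally, we show that the subsidies are zero and that the restrictions do not bind.

Consider a directed graph on $\{1,\dots,n\}$ without loops or two-cycles. An arc $i\to j$ will mean that class $i$ exploits class $j$. Write $i\sim j$ if there is no arc between $i$ and $j$. In particular, $j\sim j$. Define the matrix $K$ by
\[
(Kw)_j=\sum_{i:\,i\to j}w_i-\gamma\sum_{i:\,j\to i}w_i .
\]

\begin{lem}\label{lem:graph}
There exist such a graph with out-degrees at most two, a positive probability vector $w^*$, a number $c_0>0$, and signs $u_{ij}\in\{-1,1\}$ for the ordered pairs $i\sim j$, with the following properties. Put $a_j^*=\sum_{i:\,j\to i}w_i^*$, $a_0^*=0$ and $a_{n+1}^*=1$.
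\begin{enumerate}
\item[(a)] $K$ is invertible, $Kw^*=c_0\mathbf 1$, and $0<a_1^*<\dots<a_n^*<\delta$.
\item[(b)] For each $j$, both signs occur among the $u_{ij}$, and $\sum_{i\sim j}u_{ij}w_i^*>0$.
\item[(c)] For $0\le j\le n$, let $F_j$ be the set of classes $i$ such that $i\sim j$ with $u_{ij}=1$, and $i\sim j+1$ with $u_{i,j+1}=-1$. The first condition is dropped if $j=0$, and the second if $j=n$. Then $w^*(F_j)>c_0+\gamma a_{j+1}^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n=2r+1$ be large. On $\mathbb Z_n$, take the arcs $j\to j+1$ and the chord $0\to-2$. In the variables $x_h=w_{1-2h}$, $1\le h\le n$, the system $Kw=(1-\gamma)\mathbf 1$ reads
\begin{gather*}
x_1=1-\gamma+\gamma(x_n+x_{r+2}),\qquad x_2+x_{r+1}=1-\gamma+\gamma x_1,\\
x_{h+1}=1-\gamma+\gamma x_h\qquad(2\le h<n).
\end{gather*}
Thus $x_h=1+\gamma^{h-2}(x_2-1)$ for $h\ge2$, and
\[
x_2=\gamma^2+(\gamma^n+\gamma^{r+2}-\gamma^{r-1})(x_2-1).
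\]
For large $r$ the solution is unique, so $K$ is invertible. As $r\to\infty$, we have $x_2\to\gamma^2$, $x_1\to1+\gamma$ and $x_n+x_{r+2}\to2$. Hence
\[
0<x_2<x_3<\dots<x_n<1<x_1<x_n+x_{r+2}<2 .
\]
The sums $\sum_{i:\,j\to i}w_i$ are $x_1,\dots,x_{n-1}$ and $x_n+x_{r+2}$, so they are distinct. Normalize $w$ to have total mass one, and relabel the classes in increasing order of these sums. Then $c_0$, $\max_jw_j^*$ and $a_n^*$ are all $O(1/n)$, which gives (a).

Let $\beta=(1-\gamma)/2$. Choose disjoint sets of classes $T_0,T_1$, each of mass $\beta+O(1/n)$. Set $u_{ij}=-1$ exactly when $i\in T_{j\bmod2}$. Each class is linked to at most three others. Therefore the sum in (b) is $1-2\beta+O(1/n)$. Likewise, $w^*(F_j)=\beta+O(1/n)$ for $j<n$, and $w^*(F_n)=1-\beta+O(1/n)$. Since $1-2\beta>0$ and $1-\beta>\gamma$, parts (b) and (c) hold for large $n$.
\end{proof}

Fix these data, and put $\tau_j=\gamma/\sum_{i\sim j}u_{ij}w_i^*>0$. From now on $k\to\infty$. Implied constants depend only on the game and on the data just fixed. All estimates are uniform over agents, over distributions of commitments, and over $0<\epsilon\le e^{-k^2}$. The symbol $\Omega(X)$ denotes a quantity at least a positive constant times $X$.

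\paragraph{Step 1: Signals.}
Put
\[
z=\sqrt{\log k},\quad \sigma=k^{-1/2},\quad \rho=\frac\sigma z,\quad \sigma_j=\sigma\sqrt{a_j^*(1-a_j^*)},\quad \rho_j=\frac{\sigma_j}{z},\quad Z_j(m)=\frac{m/k-a_j^*}{\sigma_j}.
\]
Let $I_j=[a_j^*-4\sigma,a_j^*+4\sigma]$. \emph{Zone} $j$ is the set of signals with $|Z_j(m)|\le3z$. For $i\sim j$, define the \emph{band}
\[
J_{ij}=\{m:\ z-\sqrt z\le u_{ij}Z_j(m)\le3z\}.
\]
Its \emph{inner part} consists of the signals with $u_{ij}Z_j(m)\le z+\sqrt z$. The following facts hold uniformly for $x,x'\in I_j$.
\begin{enumerate}
\item[(B1)] The sum of $B_m(x)$ outside zone $j$ is $O(k^{-4})$. The corresponding sums of $|B_m'(x)|$ and $|B_m''(x)|$ are $O(k^{-2})$.
\item[(B2)] Under $B_\cdot(x)$, the probability of the inner part of $J_{ij}$, divided by $\sigma$, tends to infinity. The rest of the band has probability $o(\rho)$.
\item[(B3)] In zone $j$, $B_m'/B_m=(Z_j(m)+O(1))/\sigma_j$ and $B_m''/B_m=(B_m'/B_m)^2+O(k)$. In particular, $B_m(x)/B_m(x')=\exp(O(|x-x'|/\rho))=k^{o(1)}$.
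\end{enumerate}
Fact (B1) follows from Bernstein's inequality, together with $B_m'/B_m=O(k)$ and $B_m''/B_m=O(k^2)$. For (B2), the de Moivre--Laplace local limit theorem gives the two probabilities as $\sigma\exp(\pm z^{3/2}+O(z))$. Fact (B3) follows from $B_m'/B_m=(m-kx)/(x(1-x))$.

In all populations below, class $j$ has mass $w_j^*+o(1)$ and rates in $I_j$. Then $f_m\ge e^{-O(k)}$, so committed agents have exponentially small posterior probability after every signal. Also, $k^{-1}\log B_m(x)$ is strongly concave in $x$, with its peak at $m/k$. This gives a fourth fact.
\begin{enumerate}
\item[(B4)] Up to probability $e^{-\Omega(k)}$, the partner belongs to class $j$ if $|Z_j(m)|=O(z)$. If $a_j^*\le m/k\le a_{j+1}^*$, then up to such a probability he belongs to a class in $\{j,j+1\}\cap\{1,\dots,n\}$.
\end{enumerate}

\paragraph{Step 2: The auxiliary problem.}
Let $S_i$ be the set of strategies that satisfy, for each $j$:
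\begin{itemize}
\item if $i\to j$, then $s_m=1$ throughout zone $j$;
\item if $j\to i$, then $s_m=0$ throughout zone $j$;
\item if $i\sim j$, then $s_m=0$ in zone $j$ outside $J_{ij}$.
\end{itemize}
All other coordinates are unrestricted. A \emph{configuration} consists of:
\begin{itemize}
\item a probability measure $\nu_i$ on $I_i\times S_i$ for each class;
\item a probability vector $w$ with $\|w-w^*\|_\infty\le\sigma$;
\item a rate in $[0,1]$ for each commitment strategy;
\item for each ordered pair $i\sim j$, a target $y_{ij}\in[\tau_j/2,2\tau_j]$ and a subsidy $p_{ij}\in[-k^2,k^2]$.
\end{itemize}
It defines a population whose normal part is $(1-\epsilon)\sum_iw_i\nu_i$, and hence it defines $f,H,q,x(\cdot)$ and $\pi$. Let $V_i=\int\pi(s)\,d\nu_i$ and $\bar P_i=\int P_s\,d\nu_i$. For $s\in S_i$ and $j\sim i$, call $\phi_j(s)=\sum_{m\in J_{ij}}f_ms_m$ the \emph{flow} of $s$ to class $j$. By (B1),
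\begin{equation}\label{eq:rate}
x(s)=\sum_{j:\,i\to j}w_j+\sum_{j\sim i}\phi_j(s)+O(k^{-4})\qquad(s\in S_i).
\end{equation}

Define a linear map $\Lambda$ on targets and a residual $R$ by
\begin{align*}
(\Lambda y)_{ij}&=y_{ij}-y_{jj}, & R_{ij}&=(p_{ji}-p_{jj})/\rho_j \qquad(i\ne j),\\
(\Lambda y)_{jj}&=\textstyle\sum_{i\sim j}u_{ij}w_i^*y_{ij}, & R_{jj}&=\Delta p_{jj}/(1+l).
\end{align*}
The map $\Lambda$ is invertible by Lemma \ref{lem:graph}(b). Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto the vectors with sum zero. The map $\Pi K$ is invertible on that subspace, because $\Pi Kv=0$ makes $v$ a multiple of $w^*$.

Consider the correspondence that updates a configuration as follows.
\begin{enumerate}
\item[(i)] Replace $\nu_i$ by any measure on the pairs $(x(s),s)$ for which $s$ maximizes
\[
\pi(s)+\Delta\sum_{j\sim i}p_{ij}\phi_j(s)
\]
over $S_i$, subject to the \emph{cap} $x(s)\le a_i^*+4\sigma$.
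\item[(ii)] Replace the rate of each commitment strategy $s$ by $x(s)$.
\item[(iii)] Replace $p_{ij}$ by any $p\in[-k^2,k^2]$ that maximizes $p\,(w_j\rho_jy_{ij}-\int\phi_j\,d\nu_i)$.
\item[(iv)] Replace $y$ by the admissible point nearest to $y-\Lambda^{-1}R$.
\item[(v)] Replace $w$ by the admissible point nearest to $w+(\Pi K)^{-1}\Pi(V_1,\dots,V_n)/(1+l)$.
\end{enumerate}
By \eqref{eq:rate}, the feasible rates in (i) lie in $I_i$, and strategies with zero flows satisfy the cap strictly. So the feasible set varies continuously, and the maximum theorem applies. The correspondence has a closed graph and nonempty convex values. The set of configurations is convex and compact, with the weak topology on measures. The fixed point theorem of Glicksberg (1952) therefore applies. Fix any fixed point. An \emph{agent} of class $i$ is a point of the support of $\nu_i$. Every agent has rate $x(s)$ and solves the problem in (i).

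\paragraph{Step 3: Targets are met and classes are concentrated.}
For an agent $(x,s)$, define her \emph{threshold} $t$ by
\begin{equation}\label{eq:t}
\Delta t=\partial_x\Psi(x,s)=g-(1+l)H'(x)-\Delta\sum_mf_ms_mq_m'(x).
\end{equation}
Then
\begin{equation}\label{eq:kkt}
\partial\pi/\partial s_m=\Delta f_m\,\big(t-q_m(x)\big),
\end{equation}
and $t=O(k)$. By the cap and (B2), every agent has $s_m<1$ somewhere in the inner part of each of her bands.

If $\int\phi_j\,d\nu_i>w_j\rho_jy_{ij}$, then $p_{ij}=-k^2$. By \eqref{eq:kkt} the flow is then zero, a contradiction. If the opposite strict inequality holds, then $p_{ij}=k^2$, and every agent of class $i$ is at the cap. By \eqref{eq:rate}, some mean flow of class $i$ is then at least $\sigma/n$. This exceeds its target, which we have just excluded. Hence
\begin{equation}\label{eq:flow}
\int\phi_j\,d\nu_i=w_j\rho_jy_{ij}\qquad(i\sim j).
\end{equation}

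Fix a class $j$, and let $x\in I_j$. For $i\sim j$, facts (B1), (B3), (B4) and \eqref{eq:flow} give
\[
\bar P_i(x)=k^{-1/2+o(1)},\qquad \bar P_i''(x)\ge k^{1/2-o(1)},\qquad q_m(x)\le k^{-1/2+o(1)}\ \text{ in zone } i.
\]
For $s\in S_i$, we have $P_s(x)=1-O(k^{-4})$ if $i\to j$, and $P_s(x)=O(k^{-4})$ if $j\to i$. In both cases the first two derivatives are $O(k^{-2})$. Thus
\begin{equation}\label{eq:convex}
H''\ge k^{1/2-o(1)}\quad\text{on } I_j .
\end{equation}
Moreover, every feasible strategy of class $j$ has total flow $O(\sigma)$, so its probability of mutual defection is at most $k^{-1+o(1)}$.

Each band of class $j$ is used by some agent, who could move a little flow to any other band without changing her rate. Therefore $|p_{ji}-p_{jj}|\le k^{-1/2+o(1)}$ for all $i\sim j$. By \eqref{eq:rate}, the objective of class $j$ equals
\[
\text{constant}+(g+\Delta p_{jj})x-(1+l)H(x)
\]
up to an error of at most $k^{-1+o(1)}$. Compare two optimal strategies with their midpoint. By \eqref{eq:convex}, their rates differ by at most $k^{-3/4+o(1)}$.

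Let $\bar a_j$ be the mean rate of class $j$, and let $N_j=[\bar a_j-k^{-2/3},\bar a_j+k^{-2/3}]$. This interval has length $o(\rho)$, and it contains all rates of the class. By \eqref{eq:rate} and \eqref{eq:flow}, it lies in the interior of $I_j$, so the cap is slack. Every agent of class $j$ has total flow
\begin{equation}\label{eq:total}
\sum_{i\sim j}\phi_i(s)=\Phi_j+o(\rho),\qquad\text{where }\Phi_j=\sum_{i\sim j}w_i\rho_iy_{ji}\text{ is of order }\rho.
\end{equation}

\paragraph{Step 4: Subsidies vanish and payoffs are equal.}
Let $i\sim j$ and $x\in N_j$. By (B1)--(B4) and \eqref{eq:total}, the strategy $s$ of any agent of class $i$ satisfies
\begin{equation}\label{eq:Ps}
\big(P_s(x),\ u_{ij}\rho_jP_s'(x),\ \rho_j^2P_s''(x)\big)=\frac{\phi_j(s)}{w_j}\,(1,1,1)+o(\rho).
\end{equation}
In zone $i$, the likelihood $B_m(a)$ varies across class $i$ by a factor $1+o(1)$. Averaging \eqref{eq:Ps} therefore gives, for $m$ in zone $i$,
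\begin{equation}\label{eq:q}
q_m(x)=\rho_j(y_{ij}+o(1)),\qquad q_m'(x)=u_{ij}y_{ij}+o(1),\qquad q_m''(x)=\frac{y_{ij}+o(1)}{\rho_j}.
\end{equation}
The same estimates hold for $\bar P_i$.

Consider an agent of class $j$. By \eqref{eq:kkt} and \eqref{eq:q}, she has $t+p_{ji}\le\rho_jy_{ij}+o(\rho)$ for every $i\sim j$. Equality holds, up to $o(\rho)$, if she uses the band $J_{ji}$. Every agent uses some band, and every band is used by some agent. With $t_j=\min_{i\sim j}(\rho_jy_{ij}-p_{ji})$, we obtain
\begin{equation}\label{eq:tj}
t=t_j+o(\rho)\ \text{ for all agents of class } j,\qquad p_{ji}=\rho_jy_{ij}-t_j+o(\rho)\ \text{ for all } i\sim j .
\end{equation}
By \eqref{eq:t} and \eqref{eq:q},
\[
\Delta t_j=g-(1+l)\sum_{i\sim j}u_{ij}w_i^*y_{ij}+o(1).
\]
Hence $R=\Lambda(y-y^*)+o(1)$, where $y^*_{ij}=\tau_j$. The point $y-\Lambda^{-1}R=y^*+o(1)$ is admissible, so the fixed point condition (iv) gives $R=0$. Thus \emph{all subsidies are exactly zero}, and $y_{ij}=\tau_j+o(1)$. Agents of class $j$ have $t=\rho_j(\tau_j+o(1))$.

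Next, \eqref{eq:payoff}, \eqref{eq:rate} and \eqref{eq:q} give $V_j=1-(1+l)(Kw)_j+O(\rho)$. The point projected in (v) is therefore $w^*+O(\rho)$, which is admissible because $\rho=o(\sigma)$. It follows that $\Pi(V_1,\dots,V_n)=0$. So all agents earn the same payoff $V$, and
\[
w=w^*+O(\rho),\qquad \bar a_j=a_j^*+O(\rho),\qquad V=1-(1+l)c_0+O(\rho).
\]

\paragraph{Step 5: Agents specialize in whom they cheat.}
For an agent $(x,s)$ of class $j$, put $\psi(s)=\sum_{i\sim j}u_{ij}\phi_i(s)$, and let $\bar\psi$ be the class mean of $\psi$. By \eqref{eq:t}, \eqref{eq:q} and \eqref{eq:tj}, the quantity $(1+l)H'(x)+\Delta\tau_j\psi(s)$ is constant across the class up to $o(\rho)$. On $N_j$, the function $\rho H''$ converges uniformly to a positive constant. Hence there is a constant $c_j>0$ such that
\begin{equation}\label{eq:sort}
x-\bar a_j=-c_j\rho\,\big(\psi(s)-\bar\psi\big)+o(\rho^2).
\end{equation}
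In particular, rates within a class differ by $O(\rho^2)$.

Let $\E^j_m$ denote expectation under $\nu_j$ reweighted by $B_m(a)$, and put $q^j_m(x)=\E^j_mP_s(x)$. For \emph{every} signal $m$, the normalized weights are $1+O(k\rho^2)=1+o(1)$. Passing from $m$ to $m+1$ reweights by $a/(1-a)$. So for $i\sim j$, $x\in N_i$ and every $m<k$,
\begin{equation}\label{eq:incr}
q^j_{m+1}(x)-q^j_m(x)=\frac{\Cov^j_m\big(\frac a{1-a},P_s(x)\big)}{\E^j_m\frac a{1-a}}
=\frac{\int(a-\bar a_j)\,\phi_i(s)\,d\nu_j}{w_i\,a_j^*(1-a_j^*)}+o(\rho^3).
\end{equation}
The second equality uses \eqref{eq:Ps} with the two classes interchanged. In particular, these increments are $O(\rho^3)$. The inner part of a band contains $O(\sqrt{zk})=o(1/\rho)$ signals. So, at an agent's own rate $x$, the value $q_m(x)$ varies by $o(\rho^2)$ over the inner part of each of her bands. By \eqref{eq:kkt}, for $m$ in such an inner part,
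\begin{equation}\label{eq:inner}
t\le q_m(x)+o(\rho^2),\quad\text{with equality up to $o(\rho^2)$ if she uses that inner part.}
\end{equation}

We claim that every agent of class $j$ satisfies
\begin{equation}\label{eq:spec}
\min\{\phi_i(s),\phi_{i'}(s)\}=o(\rho)\qquad\text{whenever } u_{ij}=1\text{ and }u_{i'j}=-1 .
\end{equation}
Suppose instead that both flows exceed $2\eta\rho$, for a fixed $\eta>0$ and arbitrarily large $k$. By (B2), more than $\eta\rho$ of each lies in the inner part of its band. Let $\xi=\zeta\rho^2$, with $\zeta>0$ fixed. Form $s'\in S_j$ by removing flow $\eta\rho$ from the inner part of $J_{ji'}$ and adding flow $\eta\rho-\xi$ to the inner part of $J_{ji}$. This is feasible by (B2), and $s'$ has rate $x-\xi\in N_j$. Since $\partial_x^2\Psi(\cdot,s)=O(1/\rho)$ on $N_j$,
\[
\Psi(x-\xi,s)-\Psi(x,s)=-\Delta t\xi+O(\xi^2/\rho).
\]
By \eqref{eq:inner} and the estimate for $q_m'$ in \eqref{eq:q},
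\begin{align*}
\Psi(x-\xi,s')-\Psi(x-\xi,s)&=-\Delta\sum_mf_m(s'_m-s_m)\,q_m(x-\xi)\\
&=\Delta t\xi+2\Delta\tau_j\eta\rho\,\xi+o(\rho^3).
\end{align*}
The total gain is $\rho^3\big(2\Delta\tau_j\eta\zeta+O(\zeta^2)+o(1)\big)$. It is positive for small $\zeta$ and large $k$, which contradicts optimality and proves \eqref{eq:spec}.

By \eqref{eq:total} and \eqref{eq:spec}, $u_{ij}\psi(s)\phi_i(s)=\Phi_j\phi_i(s)+o(\rho^2)$. Both signs occur among the $u_{ij}$, so \eqref{eq:flow} gives $\Phi_j-|\bar\psi|=\Omega(\rho)$. Therefore
\[
u_{ij}\int(\psi-\bar\psi)\,\phi_i\,d\nu_j=(\Phi_j-u_{ij}\bar\psi)\int\phi_i\,d\nu_j+o(\rho^2)=\Omega(\rho^2).
\]
Substituting \eqref{eq:sort} into \eqref{eq:incr} now yields the key estimate:
\begin{equation}\label{eq:mono}
u_{ij}\big(q^j_m(x)-q^j_{m+1}(x)\big)=\Omega(\rho^3)\qquad(i\sim j,\ x\in N_i,\ 0\le m<k).
\end{equation}
Thus a member of class $j$ looks strictly safer to class $i$ as his signal moves in the direction $u_{ij}$. By (B4), $q_m(x)$ has the same strict monotonicity wherever $|Z_j(m)|=O(z)$.

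\paragraph{Step 6: Every best reply has its rate in some $N_j$.}
Let $W(x)=1+gx-(1+l)H(x)$. By \eqref{eq:payoff}, $\pi(s)\le W(x(s))$ for every strategy $s$. We show that $W<V$ outside $\bigcup_jN_j$.

We first determine behavior between the zones. Let $i\sim j$, and consider an agent of class $i$ with rate $x$ and threshold $t$. By \eqref{eq:total} and (B2), she uses a signal $m'$ in the inner part of some band. By \eqref{eq:flow}, some agent of class $i$, with rate $x_0$ and threshold $t_0$, uses a signal $m$ in the inner part of $J_{ij}$. We have $x-x_0=O(\rho^2)$, and the derivatives $q'_m,q'_{m'}$ are bounded on $N_i$. So \eqref{eq:inner} gives
\[
q_m(x)\le t_0+O(\rho^2)\le q_{m'}(x_0)+O(\rho^2)\le t+O(\rho^2).
\]
A change of $z$ in $Z_j$ spans $\Omega(1/\rho)$ signals. By \eqref{eq:mono}, there is therefore a constant $L>3$ such that $q^j_m(x)\le t-\rho^2$ for all $m$ with $u_{ij}Z_j(m)\ge Lz$. By (B4) and \eqref{eq:kkt}, every agent of every class in $F_j$ defects whenever
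\begin{equation}\label{eq:gap}
Z_j(m)\ge Lz\quad\text{and}\quad Z_{j+1}(m)\le-Lz .
\end{equation}
The first condition is dropped if $j=0$, and the second if $j=n$. We now distinguish three ranges of rates $x$.

\emph{Far from every class.} Suppose $a_j^*\le x\le a_{j+1}^*$, and $|x-a_h^*|\ge2Lz\sigma_h$ for every class $h$. By Chebyshev's inequality, the signal generated by $x$ satisfies \eqref{eq:gap} with probability $1-o(1)$. Thus $H(x)\ge w^*(F_j)-o(1)$, and Lemma \ref{lem:graph}(c) gives $W(x)<V$.

\emph{At an intermediate distance.} Suppose $4\sigma\le|x-a_j^*|\le2Lz\sigma_j$. An agent of a class $h\to j$ expects defection with probability $O(k^{-4})$ after each signal with $|Z_j(m)|\le3Lz$. This is below her threshold, so she defects after all these signals. Also, $V=1+g\bar a_j-(1+l)\sum_{h\to j}w_h+O(\rho)$. Hence, for any $i\in F_j$,
\[
W(x)-V\le g(x-\bar a_j)-(1+l)w_i\bar P_i(x)+O(\rho).
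\]
This is negative if $x\le a_j^*-4\sigma$, because $\rho=o(\sigma)$.

Let $x\ge a_j^*+4\sigma$. By \eqref{eq:kkt} and \eqref{eq:mono}, each strategy in class $i$ is nondecreasing on the signals with $z-\sqrt z\le Z_j(m)\le3Lz$. Replace it by $0$ below this range and by $1$ above it. The resulting polynomial is nondecreasing, and at $x$ it exceeds the original by at most $O(k^{-4})$. By (B3), moving the rate from $\bar a_j$ to $a_j^*+4\sigma$ multiplies the probability of each signal in $J_{ij}$ by $e^{\Omega(z)}$. Thus $\bar P_i(x)\ge\rho\,e^{\Omega(z)}$. This dominates $x-\bar a_j=O(z^2\rho)$, so again $W(x)<V$.

\emph{Close to a class.} Suppose $x\in I_j\setminus N_j$. At the rate $x_0$ of an agent of class $j$, we have $W(x_0)=V+O(\rho^2)$. By \eqref{eq:t}, $W'(x_0)=O(\rho)$. Moreover, $-W''=\Omega(1/\rho)$ on $N_j$, and $|x_0-\bar a_j|=o(k^{-2/3})$. At both endpoints of $N_j$, therefore,
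\[
W-V\le O(\rho^2)+O(\rho k^{-2/3})-\Omega(k^{-4/3}/\rho)<0 .
\]
Since $W(x_0)\ge V$ and $W$ is concave on $I_j$ by \eqref{eq:convex}, it follows that $W(x)<V$.

\paragraph{Step 7: The restrictions do not bind.}
Let $s$ maximize $\pi$ over \emph{all} strategies. By Step 6, its rate $x$ lies in some $N_i$, so
\[
x=\sum_{j:\,i\to j}w_j+\Phi_i+o(\rho).
\]
By \eqref{eq:kkt}, if $s_m>0$, then $s_{m'}=1$ whenever $q_{m'}(x)<q_m(x)$. In zone $j$, the value $q_m(x)$ is $O(k^{-4})$ if $i\to j$, of order $\rho$ if $i\sim j$, and $1-o(1)$ if $j\to i$.

The rate $x$ exceeds the combined probability of the zones of the first kind and the signals outside all zones. So $s$ defects somewhere in a zone of the second or third kind. It follows that $s=1$ on all zones of the first kind. Its remaining defections have probability $O(\rho)$.

Suppose $s$ defected in a zone $j$ with $j\to i$, or in a zone $j\sim i$ outside $J_{ij}$. Then it would equal $1$ on an entire band, in the latter case by \eqref{eq:mono}. By (B2), this is incompatible with the bound $O(\rho)$. Hence $s\in S_i$. Since $s$ also satisfies the cap, $\pi(s)\le V$. Every normal agent is therefore playing an unrestricted best reply.

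\paragraph{Step 8: Finite support and the limit.}
Fix $k$ large enough for all the preceding steps, and so that every $I_j$ lies in $(0,\delta)$. The required size does not depend on the commitments or on $\epsilon\le e^{-k^2}$.

The objects $f$, $H$ and $q$ depend on the normal population only through the means of $B_m(a)$ and $B_m(a)s_{m'}$. By Carath\'eodory's theorem, we can preserve these means using at most $(k+1)(k+2)+1$ points of its compact support. This gives a Nash equilibrium of the perturbed environment for every $\epsilon\in(0,e^{-k^2}]$.

Let $\epsilon\to0$ along a subsequence on which these boundedly many points and their weights converge. Merge points with the same limit, and discard those whose weight tends to zero. The limit is a steady state, and it is a perfect equilibrium with respect to $(S^C,\lambda)$. All its rates lie in $\bigcup_jI_j$, so they are below $\delta$. By \eqref{eq:V}, the common payoff exceeds $1-\delta$. \qed

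\end{document}
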